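\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arcosh}{arcosh}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lower Order Terms on a log Fano Threefold]{Lower Order Terms for Integral Points\\ on a log Fano Threefold}
\author{Claude}
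\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine Wilsch's asymptotic formulas for integral points on the blow-up of $\PP^3$ along a conic by further main terms, one of which has order $B^{3/4}$. The remainder is $O(B^{36/49+\eps})$, and its exact order in mean square is $B^{7/10}$.
\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Manin and Peyre~\cite{FMT,Pey} describe the leading term in the number of rational points of bounded height on a Fano variety. They say nothing about what comes after it. For some varieties, a full polynomial in $\log B$ and a power saving are known (see for instance~\cite{BB}), and for a toric cubic surface, de la Bret\`eche and Swinnerton-Dyer~\cite{BSD} conditionally found a term with a smaller power of $B$.

For integral points on log Fano varieties, the leading term is interpreted in the framework of Chambert-Loir and Tschinkel~\cite{CLT10}. It has been determined by harmonic analysis in the presence of a suitable group action~\cite{CLT12,San}, and by universal torsors for several del Pezzo surfaces, recently in~\cite{BD,BDOW}. The torsor method was first applied to integral points by Wilsch~\cite{Wil}, in the following situation.

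Let $\pi\colon X\to\PP^3$ be the blow-up along the conic $\{a^2+bc=d=0\}$, and let $\mathcal X$ be the same blow-up over $\ZZ$. Put $D_1=\pi^{-1}\{b=0\}$ and $D_2=\pi^{-1}\{a=0\}$. Denote by $N_i(B)$ the number of integral points on $\mathcal X-\overline{D_i}$ that lie outside the accumulating divisor $\pi^{-1}\{d=0\}$ and whose log-anticanonical height~\eqref{eq:height} is at most $B$. In terms of
\[
 G_1(s)=\frac1{\zeta(3s-1)}\qquad\text{and}\qquad
 G_2(s)=\prod_p\Bigl(1-\frac1{p^{2s}}-\frac{p-1}{p^{3s}}\Bigr),
\]
the main theorem of~\cite{Wil} says that $N_i(B)\sim\frac{20}3G_i(1)B\log B$, with the predicted constant. Its error terms are $O(B)$ for $i=1$ and $O(B(\log\log B)^2)$ for $i=2$, and we know of no later improvement.

\bigskip

We expand both counting functions down to the point where they start to oscillate. The oscillation is governed by the error term
\[
 \Delta(T)=\sum_{n^2x^3\le T}nx^2-\frac T6(\log T+5\gamma-1)\qquad(T>0)
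\]
of a weighted asymmetric divisor problem; here $n,x$ are positive integers and $\gamma$ is Euler's constant.

Section~\ref{sec:torsor} turns Wilsch's parametrization into a count of solutions of congruences in plane regions. In Section~\ref{sec:volumes}, we sum the areas of these regions and study $\Delta$. The results there are analogues of the theorems of Cram\'er and Hardy on Dirichlet's divisor problem; the mean square in the unweighted asymmetric problem was found by Zhai and Cao~\cite{ZC}. The main task is to show that the remaining contributions fluctuate less than $\Delta$ does. Square-root cancellation for each modulus gives at best $B^{3/4}$, so we need cancellation between the moduli. After preparations in Section~\ref{sec:sums}, we obtain it for $D_1$ from van der Corput's transform (Section~\ref{sec:one}), which also produces part of a new main term. For $D_2$ (Section~\ref{sec:two}), we use Poisson summation and Kuznetsov's formula, as is done for determinant equations in~\cite{GG}, together with a spectral large sieve of the kind due to Deshouillers--Iwaniec~\cite{DI} and Jutila~\cite{Jut}. The outcome is as follows.

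\begin{theorem}\label{thm:main}
Let $c_1=5\gamma-\frac{23}5+\frac{G_1'}{G_1}(1)$ and $c_2=5\gamma-\frac{19}5+\frac{G_2'}{G_2}(1)$, and let $\kappa$ be the constant~\eqref{eq:kappa}. Then $\kappa>0$, and the remainders in
\begin{align*}
 N_1(B)&=\tfrac{20}3G_1(1)\,B(\log B+c_1)+\kappa B^{3/4}+E_1(B),\\
 N_2(B)&=\tfrac{20}3G_2(1)\,B(\log B+c_2)+E_2(B)
\end{align*}
have the following properties for $i\in\{1,2\}$ and $\eps>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E_i(B)\ll_\eps B^{36/49+\eps}$.
\item With the constant $C_i>0$ given in~\eqref{eq:C},
\[
 \int_1^YE_i(B)^2\diff B\sim C_iY^{12/5}\qquad(Y\to\infty).
\]
\item As $B\to\infty$, the function $B^{-7/10}E_i(B)$ is bounded neither from above nor from below.
\item Let $\frac7{10}\le\theta<1$ if $i=1$, and $\frac57<\theta<1$ if $i=2$. Then $E_i(B)\ll B^\theta$ if and only if $\Delta(T)\ll T^\theta$. The exponent pair conjecture implies $E_1(B)\ll_\eps B^{7/10+\eps}$ and $E_2(B)\ll_\eps B^{5/7+\eps}$.
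\end{enumerate}
\end{theorem}

Note that $36/49<3/4$. By (ii), the bound $|E_i(B)|\le B^{7/10+\eps}$ holds outside a set of density zero, and by (iii), the bound $O(B^{7/10})$ is false. We do not prove the bound $O(B^{7/10+\eps})$ for \emph{all} $B$. For $i=1$, part (iv) shows that it is equivalent to the analogue for $\Delta$ of the conjectured bound in Dirichlet's divisor problem.

\subsection*{Notation}
We write $e(t)=e^{2\pi it}$ and $\psi(t)=t-\lfloor t\rfloor-\frac12$, and $\|t\|$ is the distance from $t$ to $\ZZ$. The relation $f\lesssim g$ means that $f\ll_\eps B^\eps g$ for all $\eps>0$. Finally,
\[
 \cM_Y(f)=\Bigl(\frac1Y\int_Y^{2Y}|f(t)|^2\diff t\Bigr)^{1/2}.
\]

\section{Passage to the Universal Torsor}\label{sec:torsor}

By~\cite[Lemma~2.3 and Section~3.2]{Wil}, $4N_i(B)$ is the number of integral solutions of $a^2+bc=yz$ with $\gcd(x,y)=1$, $xz\ne0$,
\begin{equation}\label{eq:height}
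 \max\{|a^2x|,|b^2x|,|c^2x|,|z^2x^3|,|ay|,|by|,|cy|\}\le B,
\end{equation}
and $b=\pm1$ if $i=1$, respectively $a=\pm1$ if $i=2$. Put
\[
 q_1(u,v)=u^2+v,\qquad q_2(u,v)=uv+1,\qquad m=\max\{|u|,|v|\}.
\]
A triple $(\alpha,x,n)$ of positive integers is \emph{admissible} if $\alpha\mid n$ and $\alpha x^3n^2\le B$. Throughout, we abbreviate
\[
 T=B/\alpha,\qquad R=(T/x)^{1/2},\qquad A=(Tn)^{1/3}.
\]
Thus $Tn=R^2xn$, and the inequality $\alpha x^3n^2\le B$ says that $n\le R/x$. Admissible triples satisfy $xn\le A\le R$ and $\alpha x\le B^{1/3}$. Let
\[
 \Omega_i=\{(u,v)\in\RR^2\mid m\le R,\ m|q_i(u,v)|\le Tn\},
\]
and let $\cN_i(\Omega)$ be the number of $(u,v)\in\Omega\cap\ZZ^2$ with $n\mid q_i(u,v)$.

\begin{lemma}\label{lem:param}
We have $N_i(B)=2\sum\mu(\alpha)\cN_i(\Omega_i)$, summed over all admissible triples.
\end{lemma}
\begin{proof}
By symmetry, $N_i(B)$ is twice the number of solutions with $x,z>0$ and $b=1$, respectively $a=1$. Call the other two of $a,b,c$ by the names $u,v$. The equation becomes $q_i=yz$. As $m=0$ forces $|y|\le1$, the height is $\max\{m^2x,m|y|,z^2x^3\}$. Now apply M\"obius inversion, replacing $(x,y)$ by $(\alpha x,\alpha y)$, and set $n=\alpha z$.
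\end{proof}

We call a contribution to $N_i(B)$ \emph{negligible} if it is $\lesssim B^{2/3}$. Since
\[
 \sum_{\alpha x\le B^{1/3}}R\lesssim B^{2/3},
\]
this applies to an error $\lesssim R$ for each pair $(\alpha,x)$, and in particular to an error $\lesssim R/n$ for each triple.

Define $\Omega_i'$ like $\Omega_i$, but with $u^2$ in place of $q_1$ and $uv$ in place of $q_2$. Scaling by $xn$ gives $\vol\Omega_i'=(xn)^2V_i(T/x^3n^2)$, where, for $\lambda\ge1$,
\begin{align*}
 V_1(\lambda)&=4\int_0^{\lambda^{1/3}}\min\{\lambda^{1/2},\lambda u^{-2}\}\diff u=8\lambda^{3/4}-4\lambda^{2/3},\\
 V_2(\lambda)&=8\int_0^{\lambda^{1/2}}\min\{u,\lambda u^{-2}\}\diff u=12\lambda^{2/3}-8\lambda^{1/2}.
\end{align*}
The congruence $q_i\equiv0\pmod n$ has $\varrho_1(n)=n$, respectively $\varrho_2(n)=\varphi(n)$, solutions. We shall therefore compare $N_i(B)$ with
\[
 \cV_i(B)=2\sum_{(\alpha,x,n)\text{ admissible}}\mu(\alpha)\varrho_i(n)x^2\,V_i\Bigl(\frac B{\alpha x^3n^2}\Bigr).
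\]

\section{Volumes and a Divisor Problem}\label{sec:volumes}

\subsection{The sum of the volumes}
Put $F(s)=\zeta(2s-1)\zeta(3s-2)$. A comparison of Euler factors shows that
\[
 \sum_{x,n\ge1}\sum_{\alpha\mid n}\frac{\mu(\alpha)\varrho_i(n)x^2}{(\alpha x^3n^2)^s}=F(s)G_i(s)\qquad(\Re s>1).
\]
The series $G_i(s)=\sum_jg_i(j)j^{-s}$ converges absolutely for $\Re s>2/3$. Set
\[
 \Delta_i(B)=8\sum_{j\ge1}g_i(j)\Delta(B/j).
\]

\begin{lemma}\label{lem:volume}
With $\kappa_1=16\zeta(\frac14)\zeta(\frac12)/\zeta(\frac54)$ and $\kappa_2=0$, we have
\[
 \cV_i(B)=\tfrac{20}3G_i(1)B(\log B+c_i)+\kappa_iB^{3/4}+\Delta_i(B)+O(B^{2/3+\eps}).
\]
\end{lemma}
\begin{proof}
The transforms $\widetilde V_i(s)=\int_1^\infty V_i(\lambda)\lambda^{-s-1}\diff\lambda$ are
\[
 \widetilde V_1(s)=\frac8{s-3/4}-\frac4{s-2/3},\qquad
 \widetilde V_2(s)=\frac{12}{s-2/3}-\frac8{s-1/2}.
\]
Write $V_i=4+(V_i-4)$. The term subtracted in the definition of $\Delta$ is the residue of $F(s)T^s/s$ at $s=1$. Hence the constant $4$ contributes exactly $\Delta_i(B)$ plus the residue of $8F(s)G_i(s)B^s/s$ at $s=1$. The other summand contributes
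\[
 \frac1{2\pi i}\int_{(2)}2F(s)G_i(s)\Bigl(\widetilde V_i(s)-\frac4s\Bigr)B^s\diff s.
\]
For $|\Im s|\ge1$ and $\Re s\ge\frac23+\eps$, the bracket is $O(|s|^{-2})$, and $F(s)\ll|s|^{5/6}$ by the convexity bound. So we may move the contour to $\Re s=\frac23+\eps$. Altogether, we collect the residues of $2FG_i\widetilde V_iB^s$ at $s=1$ and $s=\frac34$. They are as stated, because $\widetilde V_i(1)=20$, $\widetilde V_1'(1)=-92$, and $\widetilde V_2'(1)=-76$.
\end{proof}

\subsection{Pointwise bounds}

\begin{lemma}\label{lem:pointwise}
If $(k,l)$ is an exponent pair with $l-k\ge\frac13$, then
\[
 \Delta(T)\ll_\eps T^{\frac35+\frac{k+l}{5(1+k)}+\eps}\qquad(T\ge1).
\]
In particular, $\Delta(T)\ll_\eps T^{36/49+\eps}$. For $\frac7{10}\le\theta<1$, the bounds $\Delta(T)\ll T^\theta$ and $\Delta_i(B)\ll B^\theta$ are equivalent.
\end{lemma}
\begin{proof}
Apply the hyperbola method with the cut at $T^{1/5}$, using
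\begin{gather*}
 \sum_{n\le t}n=\frac{t^2}2-t\psi(t)+O(1),\qquad
 \sum_{x\le t}x^2=\frac{t^3}3-t^2\psi(t)+O(t),\\
 \sum_{n\le t}\frac1n=\log t+\gamma-\frac{\psi(t)}t+O(t^{-2}).
\end{gather*}
The terms with $\psi(T^{1/5})$ cancel, and we obtain
\[
 \Delta(T)=-\sum_{n\le T^{1/5}}\frac{T^{2/3}}{n^{1/3}}\,\psi\Bigl(\frac{T^{1/3}}{n^{2/3}}\Bigr)
 -\sum_{x\le T^{1/5}}(Tx)^{1/2}\psi\Bigl(\frac{T^{1/2}}{x^{3/2}}\Bigr)+O(T^{3/5}).
\]
Consider a dyadic piece of either sum, with the variable of size $N\le T^{1/5}$ and the argument of $\psi$ of size $M$. The weight is then $\asymp T/MN$, and $M^3N^2\gg T$. By~\cite[Lemma~4.3]{GK}, the unweighted sum over any subinterval is $\ll T^\eps(M^kN^l)^{1/(1+k)}+N/M$. The piece is thus
\[
 \ll T^{1+\eps}(MN^{1+k-l})^{-1/(1+k)}+T^{3/5},
\]
and $MN^{1+k-l}\gg T^{1/3}N^{1/3+k-l}\ge T^{(2+k-l)/5}$. This is the first claim. The exponent $36/49$ comes from the convex combination
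$(\frac{10}{39},\frac{23}{39})=\frac6{13}(\frac29,\frac{11}{18})+\frac7{13}(\frac27,\frac47)$
of two classical pairs.

For the last claim, both bounds are trivial for arguments below $1$. It remains to note that the Dirichlet series of $G_i$ and $1/G_i$ converge absolutely at $s=\frac7{10}$; for $1/G_2$, this uses that $p^{-7/5}+(p-1)p^{-21/10}<1$ for all $p$.
\end{proof}

\subsection{The mean square}
For $r\in\QQ_{>0}$, let
\[
 w_r(T)=\cos\bigl(10\pi(rT/108)^{1/5}-\pi/4\bigr).
\]
With respect to the seminorm $\cM(f)=\limsup_{Y\to\infty}\cM_Y(f)$, these functions are orthogonal and have norm $2^{-1/2}$. Write $D(s)=\zeta(2s)\zeta(3s)=\sum_ld_{23}(l)l^{-s}$ and $c_0=108^{3/10}/(\pi\sqrt{30})$. Note that $\sum d_{23}(l)^2l^{-\sigma}$ converges for $\sigma>\frac12$.

\begin{lemma}\label{lem:voronoi}
The series $c_0\sum_ld_{23}(l)l^{-3/10}w_l(T)$ converges to $T^{-7/10}\Delta(T)$ with respect to $\cM$.
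\end{lemma}
\begin{proof}
The functional equation $\zeta(s)=\chi(s)\zeta(1-s)$ gives $F(s)=\Theta(s)D(1-s)$ with $\Theta(s)=\chi(2s-1)\chi(3s-2)$. For $s=\sigma+it$ with $0<\sigma<1$ and $t\ge1$, Stirling's formula yields
\begin{equation}\label{eq:stirling}
 \frac{\Theta(s)}s=\frac{18\sqrt6}t\,108^{-s}\Bigl(\frac t{2\pi}\Bigr)^{4-5s}e^{5it}\bigl(1+O(t^{-1})\bigr).
\end{equation}
Put $\sigma_\pm=\frac7{10}\pm\frac1{50}$ and $\mathcal I(T)=\frac1{2\pi i}\int_{(\sigma_+)}\Theta(s)T^s\diff s/s$. After moving this integral to $\sigma=\frac23$, the range $|t|\le1$ and the error term in~\eqref{eq:stirling} contribute $O(T^{2/3})$. The phase of the main term is stationary at $t_0=2\pi(T/108)^{1/5}$, with value $5t_0$ and second derivative $-5/t_0$. The method of stationary phase gives
\begin{equation}\label{eq:bessel}
 \mathcal I(T)=c_0T^{7/10}w_1(T)+O(T^{2/3})\qquad(T\ge1).
\end{equation}

Let $D_L(s)=D(s)-\sum_{l\le L}d_{23}(l)l^{-s}$. On a line with real part in $(\frac12,1)$, the partial sums of $\zeta$ converge to $\zeta$ in fourth power mean, by the fourth moment estimate and Carlson's theorem~\cite[Chapter~VII]{Tit}. Both $2-2\sigma_\pm$ and $3-3\sigma_\pm$ lie in this range. By the Cauchy--Schwarz inequality,
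\[
 \eta_L=\max_\pm\ \limsup_{\tau\to\infty}\frac1\tau\int_{-\tau}^\tau|D_L(1-\sigma_\pm-it)|^2\diff t
\]
therefore tends to $0$ as $L\to\infty$.

Since $F(s)=o(|t|)$ for $\sigma\ge\sigma_-$, Perron's formula shows that, for $T\notin\ZZ$,
\[
 \Delta(T)-\sum_{l\le L}\frac{d_{23}(l)}l\,\mathcal I(lT)=\frac1{2\pi i}\int_{(\sigma_+)}\frac{\Theta(s)}sD_L(1-s)T^s\diff s.
\]
Let $\tau=Y^{1/5}$ and $\omega(s)=\exp(s^2/\tau^2)$. Insert $1=\omega+(1-\omega)$ and move the part with $\omega$ to $\sigma=\sigma_-$. On the two lines, we have $|\Theta(s)/s|^2\ll|s|^{-1\mp1/5}$, $\omega(s)\ll e^{-t^2/\tau^2}$, and $1-\omega(s)\ll\min\{1,|s|^2/\tau^2\}$. By Plancherel's theorem, $\cM_Y^2$ of the left-hand side is
\[
 \ll(\eta_L+o(1))\bigl(Y^{2\sigma_-}\tau^{1/5}+Y^{2\sigma_+}\tau^{-1/5}\bigr)\ll(\eta_L+o(1))Y^{7/5}
\]
as $Y\to\infty$. The lemma now follows from~\eqref{eq:bessel}.
\end{proof}

For $r\in\QQ_{>0}$, define
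\begin{equation}\label{eq:C}
 b_i(r)=\sum_{l/j=r}\frac{g_i(j)\,d_{23}(l)}{j^{7/10}\,l^{3/10}},\qquad
 C_i=\frac{4\cdot108^{3/5}}{9\pi^2}\sum_{r\in\QQ_{>0}}b_i(r)^2.
\end{equation}
The last sum is finite, as $b_i$ is the convolution of a summable and a square summable function on the group $\QQ_{>0}$.

\begin{proposition}\label{prop:meansquare}
If $\cM_Y(E_i-\Delta_i)=o(Y^{7/10})$, then parts \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main} hold.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:voronoi}, $\cM_Y(\Delta)\ll Y^{7/10}$ for large $Y$, and trivially so for all other $Y>0$. Since $\sum|g_i(j)|j^{-7/10}<\infty$, we may insert the lemma termwise into $\Delta_i$. This shows that
\[
 B^{-7/10}E_i(B)=8c_0\sum_rb_i(r)w_r(B)
\]
with respect to $\cM$. The integral $\int_1^YB^{7/5}w_rw_{r'}\diff B$ is asymptotic to $\frac5{24}Y^{12/5}$ if $r=r'$, and is $o(Y^{12/5})$ otherwise. The asymptotic formula in (ii) follows.

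If $g_i(j)\ne0$, then every prime factor of $j$ has exponent $2$ or $3$. As $d_{23}(p^\nu)=1$ for $2\le\nu\le5$, we get
\[
 b_i(1)=G_i(1),\qquad b_i(p^2)=G_i(1)p^{-3/5}.
\]
In particular, $C_i>0$. For (iii), fix a sign and $P\ge2$, and consider the Riesz product $\Pi=\prod_{p\le P}(1\pm w_{p^2})\ge0$. Fifth roots of positive rationals that are distinct modulo fifth powers are linearly independent over $\QQ$~\cite{Bes}. So a signed sum of two or more of the numbers $p^{2/5}$ is neither $0$ nor of the form $\pm r^{1/5}$. Consequently, the mean of $\Pi$ over $[Y,2Y]$ tends to $1$, while that of $B^{-7/10}E_i\Pi$ tends to $\pm4c_0G_i(1)\sum_{p\le P}p^{-3/5}$. This sum is unbounded in $P$.
\end{proof}

\section{Exponential Sums}\label{sec:sums}

We record three standard tools in the form in which we need them.

\begin{lemma}\label{lem:psi}
Let $K>0$, let $t_j$ and $\theta_j\ll1/K$ be real numbers for $1\le j\le J$, and put $S_k=\sum_je(kt_j)$. Then
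\[
 -\sum_j\psi(t_j+\theta_j)=\sum_{1\le k\le K}\frac{\Im S_k}{\pi k}+O\biggl(\frac{\log(2+K)}K\Bigl(J+\sum_{1\le k\le K}|S_k|\Bigr)\biggr).
\]
\end{lemma}
\begin{proof}
We may assume that $K\ge1$. Removing $\theta_j$ and truncating the Fourier series of $\psi$ both cost $O(\min\{1,(K\|t_j\|)^{-1}\})$. Fej\'er's kernel shows that an arc of length $1/K$ in $\RR/\ZZ$ contains $\ll K^{-1}(J+\sum_{k\le K}|S_k|)$ of the $t_j$. Now sum over such arcs.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $(\alpha,x,n)$ be admissible, let $1\le k\le B$, and let $I\subset[-R,R]$ be an interval. Let $P(u)$ be either $e(\pm ku^2/n)$ or $e(\pm k\bar u/n)$, where $u\bar u\equiv1\pmod n$ and the second expression is read as $0$ if $(u,n)>1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\sum_{u\in I}P(u)=\frac{|I|}n\sum_{u\bmod n}P(u)+O(B^\eps(k,n)^{1/2}n^{1/2})$. The complete sum is $\ll(k,n)^{1/2}n^{1/2}$ in the first case and $\ll(k,n)$ in the second.
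\item Suppose that $|u|\asymp U$ on $I$, and that $L(u)$ is a multiple of $|u|^{-2}$ or $|u|^{-1/2}$ with $xn\le L(u)\le R$ on $I$. Then
\[
 \sum_{u\in I}P(u)\,e\Bigl(\frac{kL(u)}n\Bigr)\lesssim(k,n)^{1/2}\bigl((kR)^{1/2}+R(xn)^{-1/2}\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $P(u)=\frac1n\sum_{h\bmod n}\widehat P(h)e(-hu/n)$. The bound for Gauss sums and Weil's bound give $\widehat P(h)\lesssim(k,n)^{1/2}n^{1/2}$, and in the second case, $\widehat P(0)$ is a Ramanujan sum. This implies (a).

In (b), let $f=kL/n$ and $L\asymp L_0$, so that $f''\asymp\lambda=kL_0/nU^2$. The truncated Poisson formula~\cite[Lemma~3.5]{GK} bounds the sum by
\[
 \lesssim(k,n)^{1/2}n^{1/2}\biggl(1+\frac1n\sum_h\Bigl|\int_Ie\bigl(f(u)-hu/n\bigr)\diff u\Bigr|\biggr),
\]
where $h$ runs over the integers for which $h/n$ has distance at most $1$ from $f'(I)$. For $O(n\lambda U+1)$ of them, this distance is at most $1/n$, and the integral is $O(\lambda^{-1/2})$. By the first derivative test, the other integrals add up to $O(n\log2n)$. The result is $\lesssim(k,n)^{1/2}(n^{1/2}+(kL_0)^{1/2}+U(kL_0)^{-1/2})$.
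\end{proof}

For $K\le R^{1/3}$, the bound in (b), divided by $k$ and summed over $k\le K$, is $\lesssim R^{2/3}+R(xn)^{-1/2}$. Summing this over admissible triples with $\alpha x>Z\ge1$ gives
\begin{equation}\label{eq:largesum}
 \sum_{\alpha x>Z}\sum_n\bigl(R^{2/3}+R(xn)^{-1/2}\bigr)\ll\sum_{\alpha x>Z}\frac{R^{5/3}}{\alpha x}\lesssim(B/Z)^{5/6}.
\end{equation}

The third tool is van der Corput's transform with a precise treatment of the endpoints; see~\cite[Chapter~III, \S1]{KV} or~\cite[Theorem~1.2]{Van}.

\begin{lemma}\label{lem:B}
Let $f$ be a real $C^4$-function on an interval $I$ of length $O(U)$, with $f''\asymp\lambda$, $f'''\ll\lambda/U$, and $f^{(4)}\ll\lambda/U^2$, where $1/U\ll\lambda\ll1$. If $f'(u_r)=r$, then
\[
 \sum_{u\in I}e(f(u))=\sum_{r\in f'(I)\cap\ZZ}\frac{e(f(u_r)-ru_r+\frac18)}{f''(u_r)^{1/2}}
 +O\biggl(\log(2+\lambda U)+\sum_{u\in\partial I}\min\Bigl\{\lambda^{-1/2},\frac1{\|f'(u)\|}\Bigr\}\biggr).
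\]
\end{lemma}

\section{Integral Points on \texorpdfstring{$X-D_1$}{X - D\_1}}\label{sec:one}

For real $n$ with $0<n\le R/x$, put
\[
 u_0=(Rxn)^{1/2}\qquad\text{and}\qquad\ell(n,u)=\min\{R/n,\,T/u^2\}.
\]
Then $xn\le u_0\le A$, and the minimum equals $R/n$ precisely if $|u|\le u_0$.

\begin{lemma}\label{lem:fibres}
For every admissible triple, we have
\[
 \cN_1(\Omega_1)=\frac{\vol\Omega_1'+R^{3/2}\upsilon(xn)}n
 -\sum_\pm\sum_{|u|\le A}\psi\Bigl(\ell(n,u)\pm\frac{u^2}n+\theta_\pm\Bigr)+O\Bigl(\frac Rn\Bigr),
\]
where $\theta_\pm=0$ if $|u|\le u_0$, where $\theta_\pm\ll\min\{1,T^2n/u^6\}$ otherwise, and where
\[
 \upsilon(t)=8\sum_{j\ge1}\binom{1/2}{2j}\frac{t^{1/2-2j}}{8j+1}.
\]
\end{lemma}
\begin{proof}
We first compute the area of $\Omega_1$. All points with $m\le A-1$ belong to $\Omega_1$, and no point with $m=|u|\ge A+1$ does. For $A+1\le|v|\le R$, it follows from $v^2\le Tn$ that the horizontal fiber is given by $u^2\le Tn/|v|-v$. Hence
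\[
 \vol\Omega_1=4A^2+2\int_A^R\bigl(\sqrt{Tn/v-v}+\sqrt{Tn/v+v}\bigr)\diff v+O(R),
\]
whereas $\vol\Omega_1'=4A^2+4\int_A^R\sqrt{Tn/v}\diff v$. Extending the integral of the difference to $[0,R]$ costs $O(1)$. The binomial series then gives
\[
 \vol\Omega_1=\vol\Omega_1'+R^{3/2}\upsilon(xn)+O(R).
\]

All horizontal and vertical fibers of $\Omega_1$ consist of $O(1)$ intervals. So the lengths of the fibers over the integers $u$ add up to $\vol\Omega_1+O(R)$, and the number of solutions in each of these fibers is its length divided by $n$, up to $O(1)$. This proves the lemma if $xn$ is bounded. It also allows us to disregard the $O(R/n)$ integers $u$ with $|u^2-u_0^2|<R$ or $\bigl||u|-A\bigr|<1$.

Let $xn$ be large. If $u^2\le u_0^2-R$, the fiber is $[-R,R]$. If $u^2\ge u_0^2+R$, the functions $L\mapsto L(u^2\pm L)$ increase on $[0,R]$. The fiber is then empty for $|u|\ge A+1$, and for $|u|\le A-1$ it is $[-L_-,L_+]$ with $L_\pm(u^2\pm L_\pm)=Tn$. Thus $L_\pm/n=T/u^2+O(T^2n/u^6)$. Finally, an interval $[-L_-,L_+]$ contains
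\[
 \frac{L_++L_-}n-\psi\Bigl(\frac{L_++u^2}n\Bigr)-\psi\Bigl(\frac{L_--u^2}n\Bigr)
\]
integers $v\equiv-u^2\pmod n$, and we may reduce $\theta_\pm$ modulo $1$.
\end{proof}

Let $\Psi(\alpha,x)=-\sum_n\sum_\pm\sum_u\psi(\cdots)$ be the sum of the sawtooth terms in this lemma over all $n$ for which $(\alpha,x,n)$ is admissible. We cut the real region $0<n\le R/x$, $|u|\le A$ into \emph{blocks}. In each block, $N<n\le2N$ for a power $N$ of $2$. A \emph{flat} block is given by $|u|\le u_0$, and we set $U=(RxN)^{1/2}$ for it. A \emph{curved} block is given by $|u|>u_0$ and $U<|u|\le2U$ for a power $U$ of $2$. On every non-empty block, $\ell\asymp Q:=T/U^2$, and
\begin{equation}\label{eq:block}
 xN\ll(RxN)^{1/2}\ll U\ll(TN)^{1/3}\ll R,\qquad 1\ll Q\ll R/N.
\end{equation}
A block contains $O(NU/\alpha)$ integral points with $\alpha\mid n$, and these have $\theta_\pm\ll\eta:=\min\{1,T^2N/U^6\}$. By~\eqref{eq:block},
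\begin{equation}\label{eq:eta}
 \frac{NU}\alpha\,\eta\le\frac{NU}\alpha\Bigl(\frac{T^2N}{U^6}\Bigr)^{3/4}\ll\frac{R^{5/4}}{\alpha x^{1/4}},
\end{equation}
and the sum of the right-hand side over $\alpha x\le B^{1/3}$ is negligible.

For a block and $k\ge1$, define
\begin{align*}
 S_k^\pm&=\sum_{(n,u),\ \alpha\mid n}e\Bigl(\frac{ku^2}n\pm k\ell(n,u)\Bigr),\\
 M_k^\pm&=\frac{e(1/8)}\alpha\sum_{\substack{r\in\ZZ\\4k\mid\alpha r^2}}\int\Bigl(\frac n{2k}\Bigr)^{1/2}e\Bigl(\pm k\ell\Bigl(n,\frac{rn}{2k}\Bigr)\Bigr)\diff n,
\end{align*}
where $(n,u)$ and $(n,rn/2k)$ are confined to the block. Only $O(kU/N)$ values of $r$ occur, and each integral is $\ll(N/k)^{1/2}N/kQ$ by the first derivative test. Since $U/Q\ll N$, this gives
\begin{equation}\label{eq:Mbound}
 M_k^\pm\ll k^{-1/2}N^{3/2}.
\end{equation}

\begin{lemma}\label{lem:double}
For $1\le k\le N$, we have $S_k^\pm-M_k^\pm\lesssim kR^{3/2}/N+N$.
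\end{lemma}
\begin{proof}
This is trivial for bounded $xN$, so let $xN$ be large. On a curved block, we may assume by symmetry that $u>0$, and $Tn/u^4\le1/xn$ is small. Thus Lemma~\ref{lem:B} applies to $f(u)=ku^2/n\pm k\ell(n,u)$ with $\lambda=k/N$ on either kind of block.

Piecewise, the endpoints of the range of $u$ are of the form $u_*=cn^\beta$ with $\beta\in\{0,\frac13,\frac12\}$. Therefore $|f'(u_*)|\asymp kU/N$, and this is a decreasing function of $n$ with derivative $\asymp-kU/N^2$. The error terms of Lemma~\ref{lem:B}, summed over all integers $n\in(N,2N]$, are then
\[
 \lesssim N+\frac{kU}N\Bigl(\Bigl(\frac Nk\Bigr)^{1/2}+\frac{N^2}{kU}\Bigr),
\]
which is acceptable.

In the main term, fix $r$ and put $\xi=r/2k$. Then $n$ runs over the multiples of $\alpha$ in an interval. Write
\[
 f(u_r)-ru_r=-\frac{nr^2}{4k}+\phi(n),\qquad\phi(n)=\frac kn(u_r-\xi n)^2\pm k\ell(n,u_r).
\]
On a flat block, $u_r=\xi n$ and $\phi(n)=\pm kR/n$. On a curved block,
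\[
 \frac{u_r}n-\xi=\pm\frac T{u_r^3},\qquad
 \frac{\diff u_r}{\diff n}\asymp\frac UN,\qquad
 \phi'=k\Bigl(\xi^2-\frac{u_r^2}{n^2}\Bigr),\qquad
 \phi''=\pm\frac{6kT}{nu_r^3}\,\frac{\diff u_r}{\diff n}.
\]
In both cases, $|\phi'|\asymp kQ/N$ and $|\phi''|\asymp kQ/N^2$, while the size and the total variation of $f''(u_r)^{-1/2}$ are $O((N/k)^{1/2})$.

Let $\vartheta_r=\|\alpha r^2/4k\|$. We claim that, on every subinterval,
\begin{equation}\label{eq:claim}
 \sum_{\alpha\mid n}e\Bigl(-\frac{nr^2}{4k}+\phi(n)\Bigr)=
 \begin{cases}
 O\bigl((kQ)^{1/2}/\vartheta_r\bigr)&\text{if }\vartheta_r\ne0,\\
 \frac1\alpha\int e(\phi(n))\diff n+O\bigl((kQ)^{1/2}\bigr)&\text{if }\vartheta_r=0.
 \end{cases}
\end{equation}
Indeed, $\nu=\alpha kQ/N$ is the size of the derivative of $\phi$ with respect to $n/\alpha$. The second derivative test bounds the sum by $O((kQ)^{1/2}(1+1/\nu))$, and $\frac1\alpha\int e(\phi)\ll1/\nu$. This settles the first case if $\nu\gg\vartheta_r$ and the second case if $\nu\gg1$. For smaller $\nu$, use the Kusmin--Landau inequality, respectively the truncated Poisson formula~\cite[Theorem~2.1, Lemma~3.5]{GK}.

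The congruence $\alpha r^2\equiv l\pmod{4k}$ has $\lesssim(l,4k)$ solutions, so
\[
 \sum_{r\bmod4k,\ \vartheta_r\ne0}\frac1{\vartheta_r}\lesssim\sum_{0<|l|\le2k}\frac{4k\,(l,4k)}{|l|}\lesssim k.
\]
As $r$ covers $O(U/N)$ periods, partial summation shows that the errors in~\eqref{eq:claim} contribute
\[
 \lesssim\frac UN\cdot k\cdot\Bigl(\frac Nk\Bigr)^{1/2}(kQ)^{1/2}\ll\frac{kR^{3/2}}N.
\]

On a flat block, the integrals add up to $M_k^\pm$. On a curved block, we have $u_r=\xi n(1+O(\rho))$ with $\rho=TN/U^4$. Passing to the integral in $M_k^\pm$ changes the amplitude by a factor $1+O(\rho)$, the phase by $O(kQ\rho)$, and the range of integration by a set of measure $O(\rho N)$. The integers $r$ with $4k\mid\alpha r^2$ are the multiples of some $r_0\ge(4k/\alpha)^{1/2}$. The total change is therefore
\[
 \ll\frac1\alpha\cdot\frac UN(k\alpha)^{1/2}\cdot N\Bigl(\frac Nk\Bigr)^{1/2}kQ\rho\ll\frac{kT^2N^{3/2}}{U^5}\ll\frac{kR^{3/2}}N,
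\]
by~\eqref{eq:block}.
\end{proof}

For $\xi\in\RR$, let
\[
 I_k(x,\xi)=\int_0^{\max\{x,|\xi|\}^{-3/2}}t^{1/2}\sin\Bigl(2\pi k\min\Bigl\{\frac1{x^{1/2}t},\frac1{\xi^2t^2}\Bigr\}\Bigr)\diff t,
\]
and put
\[
 \Xi(\alpha,x)=\frac1{\pi\alpha^{7/4}}\sum_{k\ge1}\frac1{k^{3/2}}\sum_{\substack{r\in\ZZ\\4k\mid\alpha r^2}}I_k\Bigl(x,\frac r{2k}\Bigr).
\]
To see that this converges, take the minimum as the new variable $g$. Then $I_k=\int w(g)\sin(2\pi kg)\diff g$, where $w$ is supported on $g\ge g_0:=\max\{x,|\xi|\}$. There, it equals $\frac12|\xi|^{-3/2}g^{-7/4}$ for $g<\xi^2/x$ and $x^{-3/4}g^{-5/2}$ for $g>\xi^2/x$. Apart from at most two jumps, of total height at most $g_0^{-13/4}$, this function decreases. Hence $|I_k(x,\xi)|\le g_0^{-13/4}/\pi k$, and comparison with an integral gives
\begin{equation}\label{eq:Ibound}
 \sum_{r\in\ZZ}\Bigl|I_k\Bigl(x,\frac r{2k}\Bigr)\Bigr|\le\frac1{\pi k}\Bigl(x^{-13/4}+\frac{52}9kx^{-9/4}\Bigr).
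\end{equation}
In particular, $\Xi(\alpha,x)\ll\alpha^{-7/4}x^{-9/4}$.

\begin{lemma}\label{lem:small}
For $\alpha x\le B^{1/3}$, we have $\Psi(\alpha,x)-\Xi(\alpha,x)B^{3/4}\lesssim R^{5/4}$.
\end{lemma}
\begin{proof}
On each of the $O((\log B)^2)$ blocks with $N\ge\frac12$, apply Lemma~\ref{lem:psi} with $K=\min\{NR^{-1/4},1/\eta\}$. The exponential sums that occur are $S_k^+$ and $\overline{S_k^-}$. By Lemma~\ref{lem:double} and~\eqref{eq:Mbound}, the block contributes
\begin{equation}\label{eq:blockmain}
 \sum_{k\ge1}\frac{\Im(M_k^+-M_k^-)}{\pi k},
\end{equation}
up to an error
\[
 \lesssim\frac{NU}{\alpha K}+\frac{KR^{3/2}}N+N+\frac{N^{3/2}}{K^{1/2}}\ll R^{5/4}.
\]
Here we used~\eqref{eq:eta} and $N^{3/2}\eta^{1/2}\le TN^2/U^3\ll R$. The blocks with $N<\frac12$ contain no integral points, and by~\eqref{eq:Mbound}, their terms~\eqref{eq:blockmain} add up to $\lesssim1$. Finally, the sum of~\eqref{eq:blockmain} over all blocks is $\Xi(\alpha,x)B^{3/4}$, by the identity $\Im\bigl(e(\frac18)(e(g)-e(-g))\bigr)=\sqrt2\sin2\pi g$ and the substitution $n=T^{1/2}t$.
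\end{proof}

\begin{lemma}\label{lem:large}
For $Z\ge1$, we have $\sum_{\alpha x>Z}\mu(\alpha)\Psi(\alpha,x)\lesssim(B/Z)^{5/6}+B^{2/3}$.
\end{lemma}
\begin{proof}
On the curved blocks, apply Lemma~\ref{lem:psi} to the sum over $u$ alone, with $K=\min\{R^{1/3},1/\eta\}$. The bound then follows from Lemma~\ref{lem:complete}\,(b), \eqref{eq:largesum}, and~\eqref{eq:eta}.

For the terms with $|u|\le u_0$, we instead fix $\alpha$ and $n$, and sum over $u$ and over $x$ in a subinterval of a dyadic range $(M,2M]$. Put $R_0=(T/M)^{1/2}$, so that $Mn\le R_0\ll(B/Z)^{1/2}$. By the second derivative test, sums of $e(kR/n)$ over intervals of $x$ in this range are $O((kR_0/n)^{1/2})$. Moreover, $u_0\ll(R_0Mn)^{1/2}$ is monotonic in $x$. Lemma~\ref{lem:complete}\,(a) and partial summation give
\[
 \sum_x\sum_{|u|\le u_0}e\Bigl(\frac{k(R\pm u^2)}n\Bigr)\lesssim(k,n)^{1/2}\Bigl(R_0\Bigl(\frac{kM}n\Bigr)^{1/2}+Mn^{1/2}\Bigr),
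\]
where the first term dominates. By Lemma~\ref{lem:psi} with $K=R_0^{1/3}$, the sawtooth sum is $\lesssim MR_0^{2/3}+R_0^{7/6}(M/n)^{1/2}$. Summed over the multiples $n\le R_0/M$ of $\alpha$, this is $\ll R_0^{5/3}/\alpha$. It remains to sum over $M$ and $\alpha$.
\end{proof}

We can now define
\begin{equation}\label{eq:kappa}
 \kappa=16\sum_{j\ge0}\binom{1/2}{2j}\frac{\zeta(2j+\frac14)\,\zeta(2j+\frac12)}{(8j+1)\,\zeta(2j+\frac54)}+2\sum_{\alpha,x\ge1}\mu(\alpha)\Xi(\alpha,x).
\end{equation}

\begin{proposition}\label{prop:one}
We have $E_1(B)=\Delta_1(B)+O(B^{20/29+\eps})$ and $\kappa>0$.
\end{proposition}
\begin{proof}
Insert Lemma~\ref{lem:fibres} into Lemma~\ref{lem:param}. The areas of $\Omega_1'$ give $\cV_1(B)$, and the constant $\kappa_1$ of Lemma~\ref{lem:volume} is the term $j=0$ in~\eqref{eq:kappa}. Next,
\[
 2B^{3/4}\sum_{x,n\ge1}\sum_{\alpha\mid n}\frac{\mu(\alpha)\upsilon(xn)}{(\alpha x)^{3/4}n}
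\]
gives the terms $j\ge1$. This includes inadmissible triples, but they are negligible: we have $\upsilon(t)\ll t^{-3/2}$, and the series still converges absolutely after inserting the factor $(\alpha x^3n^2/B)^{1/12}$. Lastly, Lemmas~\ref{lem:small} and~\ref{lem:large} show that $2\sum\mu(\alpha)\Psi(\alpha,x)$ gives the second sum in~\eqref{eq:kappa}, with an error
\[
 \lesssim B^{5/8}Z^{3/8}+(B/Z)^{3/4}+(B/Z)^{5/6}+B^{2/3}.
\]
Take $Z=B^{5/29}$.

It remains to bound $\kappa$ from below. From $\zeta(\frac14)=-0.813\ldots$, $\zeta(\frac12)=-1.460\ldots$, and $\zeta(\frac54)=4.595\ldots$, we get $\kappa_1>4.1$. Since $\sum_{j\ge1}\bigl|\binom{1/2}{2j}\bigr|=1-2^{-1/2}$, the terms $j\ge1$ have total size at most
\[
 \tfrac{16}9(1-2^{-1/2})\zeta(\tfrac94)\zeta(\tfrac52)<1.1.
\]
In the second sum of~\eqref{eq:kappa}, we sum over $\alpha$ first. For fixed $k$ and $r$, it runs over the multiples of some $\alpha_0$, and
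\[
 \Bigl|\sum_{\alpha_0\mid\alpha}\frac{\mu(\alpha)}{\alpha^{7/4}}\Bigr|=\frac{\mu(\alpha_0)^2}{\zeta(\frac74)\prod_{p\mid\alpha_0}(p^{7/4}-1)}\le\frac1{\zeta(\frac74)}.
\]
By~\eqref{eq:Ibound}, that part of~\eqref{eq:kappa} thus has size at most
\[
 \frac2{\pi^2\zeta(\frac74)}\Bigl(\zeta(\tfrac52)\zeta(\tfrac{13}4)+\frac{52}9\zeta(\tfrac32)\zeta(\tfrac94)\Bigr)<2.5.
\]
Hence $\kappa>\frac12$.
\end{proof}

\begin{remark}
Unlike the leading constant, $\kappa$ is sensitive to the removal of subvarieties. For instance, the points with $b=1$ and $y=0$ have $x=\pm1$ and $c=-a^2$, so the surface $y=0$ contributes $4B^{3/4}+O(B^{1/2})$ to $N_1(B)$.
\end{remark}

\section{Integral Points on \texorpdfstring{$X-D_2$}{X - D\_2}}\label{sec:two}

For $\alpha x\le B^{1/3}$, we study the discrepancy
\[
 \cD_{\alpha,x}(B)=\sum_{n\le R/x,\ \alpha\mid n}\Bigl(\cN_2(\Omega_2')-\frac{\varphi(n)}{n^2}\vol\Omega_2'\Bigr).
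\]

\begin{lemma}\label{lem:reduce}
For $1\le Z\le B^{1/3}$, we have
\[
 N_2(B)-\cV_2(B)-2\sum_{\alpha x\le Z}\mu(\alpha)\cD_{\alpha,x}(B)\lesssim(B/Z)^{5/6}+B^{2/3}.
\]
\end{lemma}
\begin{proof}
Fix $\alpha$ and $x$, and consider a solution of $uv+1=ny$ lying in exactly one of $\Omega_2$ and $\Omega_2'$. Then $my\ne0$, and $Tn$ lies between $m|uv|$ and $m|y|n$. It follows that $\bigl|m|y|-T\bigr|\le R$, which leaves $\lesssim R$ pairs $(m,y)$. It also follows that $Tn\le m(m^2+1)\le2mT$. As $ny\equiv1\pmod m$, each pair $(m,y)$ belongs to $O(1)$ solutions. Replacing $\Omega_2$ by $\Omega_2'$ in Lemma~\ref{lem:param} is therefore negligible.

It remains to treat $\alpha x>Z$. The region $\Omega_2'$ is given by $|u|\le R$ and $|v|\le L(u)$, where
\[
 L(u)=\min\{R,\,(Tn/|u|)^{1/2},\,Tn/u^2\}\ge xn.
\]
Hence
\[
 \cN_2(\Omega_2')=\sum_{|u|\le R,\ (u,n)=1}\biggl(\frac{2L(u)}n-\sum_\pm\psi\Bigl(\frac{L(u)\pm\bar u}n\Bigr)\biggr).
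\]
By M\"obius inversion, the first terms add up to $\varphi(n)n^{-2}\vol\Omega_2'$, with an error $\lesssim R/n$. Lemma~\ref{lem:psi} with $K=R^{1/3}$ and Lemma~\ref{lem:complete} bound the sawtooth sums by $\lesssim R^{2/3}+R(xn)^{-1/2}+R/n$. Now use~\eqref{eq:largesum}.
\end{proof}

For small $\alpha x$, we use the spectral theory of $\Gamma_0(\alpha)$; all implied constants are independent of $\alpha$. Let $\sum_f^*$ denote the sum over an orthonormal basis of Maass cusp forms together with the integral over the Eisenstein series, as in Parseval's formula. Let $\frac14+t_f^2$ be the eigenvalue of $f$, and write the $h$-th term of its Fourier expansion at $z=\xi+iy$ as
\[
 \rho_f(h)\,y^{1/2}K_{it_f}(2\pi|h|y)\,e(h\xi)\qquad(h\ne0).
\]
By Kim and Sarnak~\cite[Appendix~2]{Kim}, $|\Im t_f|\le7/64$. For level one, the next inequality goes back to~\cite{Jut}. We include a proof that is uniform in the level.

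\begin{lemma}\label{lem:sieve}
For $t\ge0$, $K\ge1$, and complex numbers $a_h$, we have
\[
 \sideset{}{^*}\sum_{t\le|t_f|\le t+1}\frac1{\cosh\pi t_f}\Bigl|\sum_{1\le h\le K}a_h\rho_f(\pm h)\Bigr|^2\ll_\eps(t+K^{1+\eps})\|a\|_2^2.
\]
\end{lemma}
\begin{proof}
For bounded $t$, this is contained in~\cite[Theorem~2]{DI}. Let $t$ be large. For $r=t+O(1)$ and $y\in[t/4,t/2]$, Debye's formula~\cite[7.13.2]{Erd} states that
\[
 K_{ir}(y)=\sqrt{2\pi}\,e^{-\pi r/2}(r^2-y^2)^{-1/4}\bigl(\sin\omega_r(y)+o(1)\bigr),
\]
where $\omega_r(y)=r\arcosh(r/y)-\sqrt{r^2-y^2}+\pi/4$. Let $\phi(y)=\sin\omega_t(y)$ on this interval and $\phi(y)=0$ elsewhere. Since $\partial_r\omega\ll1$ and $|\partial_y\omega|\asymp1$, there is an absolute constant $c>0$ with
\[
 \int_0^\infty K_{ir}(y)\phi(y)\frac{\diff y}y\gg t^{-1/2}e^{-\pi t/2}\qquad\text{for }|r-t|\le c.
\]
Let $P$ be the Poincar\'e series on $\Gamma_0(\alpha)$ formed from $y^{1/2}\sum_h\overline{a_h}\,\phi(2\pi hy)e(\pm h\xi)$. This function is supported in $y\ge t/8\pi K$, so at every point, only $O(1+K/t)$ terms of $P$ are non-zero~\cite[Lemma~2.10]{Iwa}. The Cauchy--Schwarz inequality and unfolding give
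\[
 \langle P,P\rangle\ll(1+K/t)\|a\|_2^2,\qquad
 \langle f,P\rangle=\sum_ha_h\rho_f(\pm h)\int_0^\infty K_{it_f}(y)\phi(y)\frac{\diff y}y.
\]
Bessel's inequality yields the claim for $\bigl||t_f|-t\bigr|\le c$, and $O(1)$ such ranges cover $[t,t+1]$.
\end{proof}

Fix a smooth function $W\ge0$ supported in $[\frac12,2]$ with $\sum_{j\in\ZZ}W(2^jt)=1$ for $t>0$. Let $S(h,k;n)$ be the Kloosterman sum, and write $\langle t\rangle=1+|t|$.

\begin{lemma}\label{lem:kloosterman}
Let $N,K_1,K_2\ge1$ with $K_1K_2\ll N^2$, and let $t\in\RR$. Then
\begin{multline*}
 \sum_{0<|h|\le K_1}\ \sum_{0<|k|\le K_2}a_hb_k\sum_{\alpha\mid n}S(h,k;n)\,W\Bigl(\frac nN\Bigr)n^{-2it}\\
 \ll_\eps N^{1+\eps}\Bigl(\frac{(\langle t\rangle+K_1)(\langle t\rangle+K_2)}{\langle t\rangle}\Bigr)^{1/2}\Bigl(1+\frac{N^{7/32}}{\langle t\rangle}\Bigr)\|a\|_2\|b\|_2.
\end{multline*}
\end{lemma}
\begin{proof}
We may assume that $h$ and $k$ have fixed signs and that $|h|\asymp K_1$, $|k|\asymp K_2$. Then $z=4\pi\sqrt{|hk|}/n$ has size $z_0=\sqrt{K_1K_2}/N$, and $1/N\ll z_0\ll1$. Insert a redundant factor $W_1(z/z_0)$ with a fixed $W_1\in C_c^\infty(0,\infty)$, and apply Mellin inversion to $(n/N)W(n/N)$. This shifts $t$ by an amount with rapidly decaying weight and twists $a_h$ and $b_k$ by factors of modulus one. It thus suffices to prove the bound for
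\[
 N\sum_{h,k}a_hb_k\sum_{\alpha\mid n}\frac{S(h,k;n)}n\,\phi\Bigl(\frac{4\pi\sqrt{|hk|}}n\Bigr),\qquad\phi(z)=z^{2it}W_1(z/z_0).
\]
Let $\widetilde\phi(\nu)=\int_0^\infty J_\nu(z)\phi(z)\diff z/z$ if $hk>0$, and use the Bessel function $I_\nu$ instead of $J_\nu$ if $hk<0$. By Kuznetsov's formula~\cite[Theorem~1]{DI}, the sum over $n$ is a constant multiple of
\[
 \sideset{}{^*}\sum_f\frac{\overline{\rho_f(h)}\rho_f(k)}{\cosh\pi t_f}\,\widehat\phi(t_f),\qquad
 \widehat\phi(r)=\frac{\widetilde\phi(2ir)-\widetilde\phi(-2ir)}{\sinh\pi r},
\]
plus, if $hk>0$, an analogous sum over the holomorphic cusp forms of weights $l\ge2$ with the coefficients $\widetilde\phi(l-1)$.

Since $z_0\ll1$, we can insert the power series of the Bessel function and integrate by parts termwise. For $\Re\nu\ge-\frac12$ and an absolute constant $C$, this gives
\[
 \widetilde\phi(\nu)\ll(Cz_0)^{\Re\nu}\,|\Gamma(\nu+1)|^{-1}\langle2t+\Im\nu\rangle^{-10}.
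\]
For real $r$ with $|r|\ge1$, it follows that $\widehat\phi(r)\ll|r|^{-1/2}\langle|r|-|t|\rangle^{-10}$. On the rectangle $|\Re r|\le1$, $|\Im r|\le7/64$, the maximum principle gives $\widehat\phi(r)\ll N^{7/32}\langle t\rangle^{-10}$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:sieve}, applied on unit intervals of $|t_f|$, now bound the Maass and Eisenstein parts as claimed. The holomorphic forms of weight $l$ satisfy the large sieve inequality with the constant $l^2+K^{1+\eps}$~\cite[Theorem~2]{DI}. As $\widetilde\phi(l-1)\ll O(1)^l\langle t\rangle^{-10}/(l-1)!$, their part is acceptable, too.
\end{proof}

\begin{lemma}\label{lem:spectral}
For $\alpha x\le B^{1/3}$, we have
\[
 \cD_{\alpha,x}(B)\lesssim R^{4/3}+Rx\qquad\text{and}\qquad\cM_B(\cD_{\alpha,x})\lesssim R^{39/32}+Rx^{1/2}.
\]
\end{lemma}
\begin{proof}
On the set of $(u,v,n)$ with $(u,v)\in\RR^2$ and $n$ a positive multiple of $\alpha$, consider the counting measure $\mathsf c$ of the integral points with $n\mid uv+1$, and the measure $\mathsf m=\varphi(n)n^{-2}\diff u\diff v$. For $T'\in[T,2T]$, the number $\cD_{\alpha,x}(\alpha T')$ is the mass of $\{H\le T'\}$ under $\mathsf c-\mathsf m$, where $H$ is the maximum of
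\[
 H_1=u^2x,\quad H_2=v^2x,\quad H_3=n^2x^3,\quad H_4=u^2|v|/n,\quad H_5=|u|v^2/n.
\]
Decompose it by means of the weights
\[
 w=W\Bigl(\frac nN\Bigr)W\Bigl(\frac{|u|N}{nU_1}\Bigr)W\Bigl(\frac{|v|N}{nU_2}\Bigr),
\]
where $N,U_1,U_2$ are powers of $2$ with $1\le N\ll R/x$ and $U_1,U_2\ll R$. By the divisor bound, the part with $\min\{|u|,|v|\}\ll1$ has mass $\lesssim R$ under both measures, and so has every weight with $U_1U_2\le R$. (The points with $uv=-1$ number $O(R)$.) So it suffices to treat a single weight with $U_1,U_2\ge1$ and $U_1U_2>R$. Call its contribution $\cD_w(T')$.

\emph{Smoothing.} Let $R^\eps(U_1U_2)^{-1/2}\le\delta\le1$. Fix a smooth decreasing function $\Phi$ that is $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$, and put
\[
 \widetilde\cD_w(T')=\int w\prod_{j=1}^5\Phi\Bigl(\frac{\log(H_j/T')}\delta\Bigr)\diff(\mathsf c-\mathsf m).
\]
Both measures are positive. Hence $|\cD_w(T')|$ is at most $\sum_\pm|\widetilde\cD_w(e^{\pm\delta}T')|$ plus the integral of $w\diff\mathsf m$ over the set where $|\log(H_j/T')|\le2\delta$ for some $j$. The conditions with $j\ne3$ each involve $u$ or $v$, so
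\begin{equation}\label{eq:sandwich}
 \cD_w(T')\ll\sum_\pm|\widetilde\cD_w(e^{\pm\delta}T')|+\delta U_1U_2+\frac{U_1U_2}N\,\nu(T'),
\end{equation}
where $\nu(T')$ counts the $n\asymp N$ with $|\log(n^2x^3/T')|\le2\delta$. This count vanishes unless $N\asymp R/x$. It is $O(1+\delta N)$, and its mean over $[T,2T]$ is $O(\delta N)$. Thus
\begin{equation}\label{eq:nu}
 \frac{U_1U_2}N\,\nu(T')\ll\delta U_1U_2+Rx,\qquad
 \frac{U_1U_2}N\,\cM_T(\nu)\ll\delta U_1U_2+U_1U_2\Bigl(\frac{\delta x}R\Bigr)^{1/2}.
\end{equation}

\emph{Separating the variables.} For $T'\asymp T$, we have $\log(H_j/T')\ll\log B$ on the support of $w$. After cutting off $\Phi(y/\delta)$ smoothly to the left of this range, Fourier inversion writes it as $\int\widehat\Phi_\delta(\tau)e^{-i\tau y}\diff\tau$, where $\widehat\Phi_\delta(\tau)\lesssim\langle\tau\rangle^{-1}\langle\delta\tau\rangle^{-C}$ for every fixed $C$. Hence
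\[
 \widetilde\cD_w(T')=\int_{|\tau_j|\le R^{\eps/3}/\delta}\Sigma(\tau)\,T'^{\,it}\prod_{j=1}^5\widehat\Phi_\delta(\tau_j)\diff\tau_j+O(1),
\]
where $t=\tau_1+\dots+\tau_5$ and $\Sigma(\tau)=\int w\prod_jH_j^{-i\tau_j}\diff(\mathsf c-\mathsf m)$. Put $\Lambda=\max_j\langle\tau_j\rangle$. Each $H_j$ is a monomial of degree $2$ in $|u|,|v|,n$. Up to a constant of modulus one, the integrand of $\Sigma(\tau)$ is therefore
\[
 W(n/N)\,n^{-2it}f_1(u/n)f_2(v/n),\qquad f_j(\xi)=W(|\xi|N/U_j)\,|\xi|^{-i\beta_j},
\]
with real $\beta_j\ll\Lambda$. Apply Poisson summation in $u$ and $v$ modulo $n$. The zero frequency cancels against $\mathsf m$, so
\[
 |\Sigma(\tau)|=\biggl|\sum_{(h,k)\ne(0,0)}\widehat f_1(h)\widehat f_2(k)\sum_{\alpha\mid n}S(h,-k;n)\,W\Bigl(\frac nN\Bigr)n^{-2it}\biggr|.
\]
By repeated integration by parts, we may restrict to $|h|\le K_1$ and $|k|\le K_2$ at the cost of $O(1)$, where $K_j=R^{\eps/3}\langle\beta_j\rangle N/U_j$. The lower bound on $\delta$ ensures that $K_1K_2\ll N^2$. The second derivative test gives $\widehat f_j\ll\langle\beta_j\rangle^{-1/2}U_j/N$, whence
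\[
 \sum_{0<|h|\le K_j}|\widehat f_j(h)|\lesssim\Lambda^{1/2},\qquad
 \sum_{0<|h|\le K_j}|\widehat f_j(h)|^2\lesssim\frac{U_j}N.
\]
Since $\sum_{n\le2N}|S(0,k;n)|\lesssim N$ for $0<|k|\le K_j$, the terms with $hk=0$ contribute $\lesssim R\Lambda^{1/2}$. To the others, we apply Lemma~\ref{lem:kloosterman}. As $\langle t\rangle\ll\Lambda$ and $(\langle t\rangle+K_j)U_j\lesssim\Lambda R$, we find that
\[
 \Sigma(\tau)\lesssim\Lambda R\,\langle t\rangle^{-1/2}\bigl(1+R^{7/32}\langle t\rangle^{-1}\bigr).
\]

Now integrate over the hyperplane on which $t$ is fixed. The factor $\Lambda$ cancels against $\langle\tau_j\rangle^{-1}$ for the largest $|\tau_j|$, and each of the other four variables contributes a logarithm. So
\[
 \widetilde\cD_w(T')=\int_{|t|\le5R^\eps/\delta}C(t)\,T'^{\,it}\diff t+O(1),\qquad
 C(t)\lesssim R\langle t\rangle^{-1/2}+R^{39/32}\langle t\rangle^{-3/2},
\]
with $C(t)$ independent of $T'\asymp T$. It follows that $\widetilde\cD_w(T')\lesssim R\delta^{-1/2}+R^{39/32}$. By Plancherel's theorem, the root mean square of $\widetilde\cD_w$ over $T'\asymp T$ is $\lesssim R^{39/32}$.

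Insert these bounds and~\eqref{eq:nu} into~\eqref{eq:sandwich}. The choice $\delta=\max\{R^{-2/3},R^\eps(U_1U_2)^{-1/2}\}$ gives the first assertion, and $\delta=R^\eps(U_1U_2)^{-1/2}$ gives the second.
\end{proof}

\begin{proposition}\label{prop:two}
We have
\[
 E_2(B)=\Delta_2(B)+O(B^{5/7+\eps})\qquad\text{and}\qquad\cM_B(E_2-\Delta_2)\ll B^{15/22+\eps}.
\]
\end{proposition}
\begin{proof}
Combine Lemmas~\ref{lem:volume}, \ref{lem:reduce}, and~\ref{lem:spectral}, recalling that $R^2=B/\alpha x$. Pointwise, the error is
\[
 \lesssim B^{2/3}Z^{1/3}+B^{1/2}Z^{3/2}+(B/Z)^{5/6},
\]
and we take $Z=B^{1/7}$. In mean square, it is
\[
 \lesssim B^{39/64}Z^{25/64}+B^{1/2}Z+(B/Z)^{5/6}+B^{2/3}
\]
by Minkowski's inequality, and we take $Z=B^{2/11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\frac{15}{22}<\frac{20}{29}<\frac7{10}<\frac57<\frac{36}{49}$. By Propositions~\ref{prop:one} and~\ref{prop:two}, parts (i) and (iv) thus follow from Lemma~\ref{lem:pointwise}, where the conjectural exponent pairs $(\eps,\frac12+\eps)$ give $\Delta(T)\ll T^{7/10+O(\eps)}$. The same propositions verify the hypothesis of Proposition~\ref{prop:meansquare}, which yields (ii) and (iii).
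\end{proof}

\end{document}
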